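\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Q}{\mathbf{Q}}

\title{The imbalanced Fermi gas at unitarity from balanced finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattice studies of the imbalanced unitary Fermi gas rely on an extrapolation in the volume and an expansion in the imbalance. We prove that in the normal phase both steps are controlled by one number $\gamma_L$, built from the pair correlator of the balanced gas on an $L^3$ lattice, where there is no sign problem. This number differs from its infinite-volume limit $\gamma$ by an explicit error of order $\ln L/L$, even at the critical point. For imbalances $|h|<\gamma$ the gas has no pair order at any momentum, and the pressure and the pair susceptibility have convergent series in $h$ with explicit remainders. We obtain rigorous upper bounds on the critical temperature $T_c(h)$, which tend to the exact balanced value as $L\to\infty$ and $h\to0$. Unequal masses are included. The results hold at fixed lattice spacing and do not give a new numerical value of $T_c/\varepsilon_F$.
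\end{abstract}

\section{Introduction}
Lattice gauge theory and the physics of cold atoms meet the same two obstacles when they look for a phase transition. A simulation lives in a finite box, while the transition exists only in infinite volume. Moreover, an important direction of the phase diagram, baryon density in QCD or spin imbalance in a Fermi gas, spoils the positivity of the fermion determinant. The usual remedies are a finite-size scaling ansatz and an expansion around the point where the weights are positive. Neither comes with an error bound.

The unitary Fermi gas is a natural system in which to ask for such bounds. Goulko and Wingate \cite{GW,GW2} simulated it with a reweighted worm algorithm. They found $T_c/\varepsilon_F=0.171(5)$ and no resolvable dependence on the imbalance. Their analysis assumes that the lattices are in the scaling regime, that observables can be expanded in the imbalance, and that imbalance does not raise $T_c$.

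For the same lattice model we prove a finite-size criterion for the normal phase, and we show that a single balanced lattice can certify normality of the infinite imbalanced gas. The criterion is complete for small imbalance: at every temperature above the balanced $T_c$ it is met by all large lattices. No small coupling or density is needed. The results are one-sided, and their constants are too large to sharpen the numbers of \cite{GW}. We state these limits in section~\ref{sec:lit}.

\section{Setup}
We use $\hbar=k_B=2m=1$ and a periodic cubic lattice of $V=L^3$ sites, $L\ge5$. With the pair operator $P_\x=c_{\x\downarrow}c_{\x\uparrow}$ the Hamiltonian is
\begin{equation}
H=\sum_{\kk,\sigma}(\epsilon_\kk-\mu)n_{\kk\sigma}-h\sum_\kk g_\kk(n_{\kk\uparrow}-n_{\kk\downarrow})+U\sum_\x P^\dagger_\x P_\x ,
\qquad \epsilon_\kk=6-2\sum_{i=1}^3\cos k_i .
\end{equation}
Unitarity corresponds to $U=-7.914$, but any $U\le0$ is allowed. The function $g_\kk$ is real and even, with $|g_\kk|\le1$. The choice $g_\kk=1$ gives $\mu_{\uparrow,\downarrow}=\mu\pm h$, so our $h$ is $\Delta\mu/2$. Unequal masses are described by taking $g_\kk$ affine in $\epsilon_\kk$. We introduce independent complex pair sources,
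\begin{equation}
Z_L(j,\bar j,h)=\Tr\exp\Big[-\beta H+\beta\sum_\x\big(j_\x P^\dagger_\x+\bar j_\x P_\x\big)\Big],
\end{equation}
and write $\|j\|$ for the largest of all $|j_\x|$ and $|\bar j_\x|$. Indices $I,J,K$ run over these $2V$ sources.

Following Yang and Lee \cite{YL}, we call the gas \emph{normal} at $(T,h)$ if for some $r>0$ and all large $L$ the function $Z_L$ has no zero with $\|j\|<r$. This excludes pair long-range order at every momentum (section~\ref{sec:chi}). At fixed $U$ and $\mu$, we define $T_c(h)$ as the supremum of the temperatures at which the gas is not normal, with $\sup\emptyset=0$.

Our only input is the static pair correlator of the balanced gas,
\begin{equation}
C_L(\x)=\beta\int_0^\beta d\tau\,\langle P_\x(\tau)P^\dagger_{\mathbf 0}(0)\rangle_{h=0},\qquad
S_L=\sum_\x\sqrt{C_L(\x)},\qquad \gamma_L=\min(1,1/S_L).
\end{equation}
It is nonnegative, and it is the correlator sampled by the worm algorithm of \cite{burovski}. We also let $t_L$ be the smallest $s>0$ for which $Z_L$ vanishes at $h=0$ and the uniform source $j=\bar j=is$.

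We need four lemmas. The first is a form of the Lee--Yang theorem for fermions \cite{RMZT}. We include a proof because we need time-dependent sources and complex hopping. Multiply the hopping term by $\lambda\in\mathbb C$, so that $\epsilon=6-\lambda A$, where $A$ is the adjacency matrix and $\|A\|=6$. Divide $[0,\beta]$ into $N$ steps of length $\delta$, and replace each factor of the exponential by its normal-ordered version. Allow separate sources $j_a,\bar j_a$ at each space-time point $a$. The coherent-state Grassmann integral then gives
\begin{equation}\label{eq:ZN}
Z^{(N)}=\prod_a\Big(1+\frac{|U|}{\delta}\,\partial_{j_a}\partial_{\bar j_a}\Big)
\det\begin{pmatrix}\delta j&\delta h\,g-D\\ \delta h\,g+D^{T}&\delta\bar j\end{pmatrix},
\qquad D=\Theta-1+\delta(6-\mu-\lambda A).
\end{equation}
Here $\Theta$ is the antiperiodic time shift, $j$ and $\bar j$ are diagonal matrices, and $g$ is the real symmetric matrix with symbol $g_\kk$. Each derivative inserts $\delta$ times a pair bilinear, so the product in front generates the interaction. For static sources $Z^{(N)}\to Z_L$ as $N\to\infty$, uniformly on compact sets of complex parameters.

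The polynomial $Z^{(N)}$ has degree at most one in each $j_a$ and each $\bar j_a$, and its coefficients are real for real $\lambda$. Transposing and rescaling the blocks in \eqref{eq:ZN} shows that it is even in $h$ and invariant under $(j,\bar j)\to(cj,\bar j/c)$.

\begin{lemma}\label{lem:LY}
Suppose that every source has real part greater than $r_0=|\Re h|+6|\Im\lambda|$. Then $Z^{(N)}\neq0$. For static sources, $Z_L\neq0$ and $\Re\,\partial_I\ln Z_L\ge0$.
\end{lemma}
\begin{proof}
The Hermitian part of the matrix in \eqref{eq:ZN} has diagonal entries greater than $\delta r_0$. Its off-diagonal block is $\delta(\Re h\,g+i\Im\lambda\,A)$, of norm at most $\delta r_0$. It is therefore positive definite, and the determinant is nonzero.

Each differential operator preserves this property, as in \cite{LS}. Fix all sources except $u=j_a$ and $v=\bar j_a$, and let $f=f_0+f_1u+f_2v+f_3uv$ be nonzero for $\Re u,\Re v>r_0$. If $f_3=0$ the operator does nothing. Otherwise $f_1+f_3v=\lim_{u\to+\infty}f/u$ has no zero in $\Re v>r_0$, by Hurwitz's theorem. Hence $f_3/(f_1+f_3v)$ has positive real part there, and for $\kappa\ge0$
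\[
(1+\kappa\,\partial_u\partial_v)f(u,v)=f\Big(u+\frac{\kappa f_3}{f_1+f_3v},\,v\Big)\neq0 .
\]
As a polynomial in one static source, $Z^{(N)}$ thus has all its roots in the half-plane with real part at most $r_0$. This gives $\Re\,\partial_I\ln Z^{(N)}\ge0$. Both statements pass to the limit by Hurwitz's theorem, since the domain is connected and $Z_L>0$ when the Hamiltonian and source term are Hermitian.
\end{proof}

A real polynomial is called \emph{real stable} if it has no zero when all its variables lie in the open upper half-plane. By Lemma~\ref{lem:LY} and the symmetries above, at $\lambda=1$ the polynomial
\[
q_N(X,\bar X)=Z^{(N)}(-iX,-i\bar X,0)=Z^{(N)}(X,-\bar X,0)
\]
is real stable. Let $q=Z_L(X,-\bar X,0)$ be its limit for static sources, and write $X$ for the collection of all $2V$ variables. At real points with $q\ne0$ define
\begin{equation}
W_{IJ}=\sqrt{-\partial_I\partial_J\ln|q|},\qquad S(X)=\max_I\sum_JW_{IJ}.
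\end{equation}
At $X=0$ only derivatives with respect to one $j$ and one $\bar j$ survive, so $S(0)=S_L$. The second lemma says that $1/S$ changes no faster than the sources do.

\begin{lemma}\label{lem:lip}
The numbers $W_{IJ}$ are real. Let $X(s)$ be a real line segment with $\max_I|\dot X_I|\le1$ on which $q\neq0$. Then $S$ is Lipschitz along it and $|\dot S|\le S^2$ almost everywhere. In particular $\min(1,1/S)$ has Lipschitz constant one.
\end{lemma}
\begin{proof}
Let $f=\ln|q_N|$, with subscripts $a,b,c$ denoting derivatives in the space-time variables. In the product of upper half-planes, $\partial_aq_N/q_N$ has nonpositive imaginary part. It is real at real points. Hence $f_{ab}\le0$ at every real point where $q_N\ne0$, and we put $w_{ab}=\sqrt{-f_{ab}}$.

Since $q_N$ is affine in $X_c$, we have $f(X+se_c)=f(X)+\ln|1+sf_c(X)|$. Differentiating twice gives
\[
f_{ab}(X+se_c)=f_{ab}+u\,f_{abc}-u^2f_{ac}f_{bc},\qquad u=\frac{s}{1+sf_c},
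\]
whether or not $a,b,c$ are distinct. The left side is nonpositive, and $u$ takes all real values with at most one exception. The discriminant of the quadratic in $u$ is therefore nonpositive, which means
\[
|f_{abc}|\le2\,w_{ab}w_{bc}w_{ca}.
\]

A derivative with respect to a static source is a sum over time slices. So, at finite $N$, $W_{IJ}$ is the Hilbert--Schmidt norm of the $(I,J)$ block of $w$. The trace of a product of three matrices is bounded by the product of their Hilbert--Schmidt norms. Summing over time slices and letting $N\to\infty$, we get
\begin{equation}\label{eq:triangle}
\big|\partial_K (W_{IJ})^2\big|\le2\,W_{IJ}W_{IK}W_{KJ}.
\end{equation}
Apply this to $\sqrt{(W_{IJ})^2+\varepsilon}$ and let $\varepsilon\to0$. The change of $W_{IJ}$ along any part of the segment is then at most $\int\sum_KW_{IK}W_{KJ}\,ds$. Summing over $J$ shows that the change of $S$ is at most $\int S^2ds$.
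\end{proof}

The third lemma shows that a real pair source makes the system insensitive to its volume. We write $|\x|$ for the graph distance from the origin.

\begin{lemma}\label{lem:loc}
Let $0<\kappa<\alpha$ and $M=\frac{\beta}{12}\coth^2(\kappa/2)$. Let $F_L(\x)=\partial_I\partial_J\ln Z_L$, with $I$ a source at the origin and $J$ a source at $\x$, evaluated at $h=0$, $\lambda=1$ and the uniform source $j=\bar j=6\sinh\alpha$. Then
\begin{equation}\label{eq:loc}
|F_L(\x)|\le Me^{-2(\alpha-\kappa)|\x|},\qquad
|F_L(\x)-F_{L'}(\x)|\le2Me^{-(\alpha-\kappa)L},
\end{equation}
where the second bound holds for $L'\ge L$ and $|\x|<L/2$.
\end{lemma}
\begin{proof}
Put $R=6\cosh\alpha$. For $|z|<1$ take the uniform source and the hopping to be
\[
\zeta(z)=R\,\frac{1-z^2}{1+z^2},\qquad \lambda(z)=\frac R3\,\frac{z}{1+z^2}.
\]
The point of interest is $z=e^{-\alpha}$. Since $\zeta\pm6i\lambda=R(1\pm iz)/(1\mp iz)$, we have
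\[
\Re\zeta-6|\Im\lambda|\ge\rho=R\tanh(\kappa/2)\qquad\text{for }|z|\le e^{-\kappa},
\]
and the left side is positive in the whole unit disc.

By Lemma~\ref{lem:LY}, $m_I=\partial_I\ln Z_L$ is analytic in the disc with nonnegative real part. At $z=0$ it equals $\beta\langle P\rangle\le\beta/2$. Harnack's inequality gives $\Re m_I\le\frac\beta2\coth(\kappa/2)$ for $|z|\le e^{-\kappa}$. Now fix such a $z$ and shift the source $J$ by $s$. The real part of $m_I$ stays nonnegative for $\Re s>-\rho$, so the Schwarz--Pick lemma gives $|\partial_Jm_I|\le\Re m_I/\rho$. Since $R\ge6$, we conclude that $|F_L(\x)|\le M$ for $|z|\le e^{-\kappa}$.

Next give each bond its own hopping amplitude, and expand $\ln Z_L$ around zero hopping. Each monomial defines a multigraph of bonds. Because $Z_L$ factorises over disconnected clusters, only connected multigraphs contribute, and the coefficient depends only on the multigraph and the sources at its vertices. The symmetry $c_{\x\sigma}\to-c_{\x\sigma}$ at a single site forces every vertex to have even degree. A contribution of order $\lambda^n$ to $F_L(\x)$ is therefore traced by a closed walk of length $n$ through $\mathbf 0$ and $\x$.

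This requires $n\ge2|\x|$. If $n<L$, the walk cannot wind around the lattice and stays within distance less than $L/2$ of the origin, so the contribution is the same for $L$ and $L'$. Since $\lambda(z)=O(z)$, the function $F_L(\x)$ vanishes at $z=0$ to order $2|\x|$, and $F_L(\x)-F_{L'}(\x)$ vanishes to order $L$. The Schwarz lemma on the disc $|z|\le e^{-\kappa}$ gives \eqref{eq:loc}.
\end{proof}

The last lemma takes us from imaginary fields to real ones. It uses G\aa rding's theorem \cite{garding} in the following form. Let $Q$ be a real homogeneous polynomial with $Q(e)\neq0$, such that $s\mapsto Q(y+se)$ has only real roots for every real $y$. Then the connected component $\mathcal K$ of $\{Q\ne0\}$ containing $e$ is a convex cone, and $Q(y)\ne0$ whenever $\Re y\in\mathcal K$.

\begin{lemma}\label{lem:disc}
Let $p$ be a real stable polynomial in $n$ variables, and let $r_1,\dots,r_n>0$. If $p(\theta r_1,\dots,\theta r_n)\ne0$ for $-1<\theta<1$, then $p$ has no zero in the complex polydisc $|X_i|<r_i$.
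\end{lemma}
\begin{proof}
Substitute $X_i=r_i(y_i-1)/(y_i+1)$ and clear denominators. This gives a real stable polynomial $\tilde p(y)$, of total degree $d$ say, with $\tilde p(\rho\mathbf 1)\neq0$ for all $\rho>0$, where $\mathbf 1=(1,\dots,1)$. We must show that $\tilde p(y)\ne0$ when all $\Re y_i>0$.

Let $Q(y,y_0)=y_0^d\,\tilde p(y/y_0)$. The top-degree part $Q(y,0)$ is real stable by Hurwitz's theorem. Hence $Q(y,0)=i^{-d}Q(iy,0)\neq0$ for every $y$ with positive entries. Real stability also shows that $s\mapsto Q(y+s\mathbf 1,y_0)$ has only real roots for real $(y,y_0)$.

Let $\mathcal K$ be the cone of $e=(\mathbf 1,0)$. By connectedness it contains $(y,0)$ for all positive $y$. It also contains $(\mathbf 1,y_0)$ for all $y_0\ge0$, because $Q$ has no zero on this half-line. For positive $y$ and small $\rho>0$, convexity gives
$(y,1)=\rho\,(\mathbf 1,1/\rho)+(y-\rho\mathbf 1,0)\in\mathcal K$.
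G\aa rding's theorem completes the proof.
\end{proof}

\section{Results}
We treat the balanced gas first and then add the imbalance. The finite-size error is
\begin{equation}\label{eq:eta}
\eta_L=12\sinh\Big(\frac{2+\ln(1+\beta)+10\ln L}{L}\Big)+\frac2L .
\end{equation}
It is independent of $U$ and $\mu$, and it behaves as $120\ln L/L$ for large $L$.

\begin{theorem}\label{thm:fs}
For all $U\le0$, $\mu$, $T>0$ and $L'\ge L\ge5$ we have $|\gamma_L-\gamma_{L'}|\le\eta_L$. Hence $\gamma=\lim_{L\to\infty}\gamma_L$ exists, and
\begin{equation}
|\gamma-\gamma_L|\le\eta_L .
\end{equation}
\end{theorem}
\begin{proof}
We switch on a real source, change the volume, and switch the source off again. Choose
\[
\ell=\ln\big(\sqrt{1+\beta}\,L^5\big)\ge8,\qquad \kappa=2/L,\qquad \alpha=\kappa+2\ell/L,\qquad \Delta=6\sinh\alpha .
\]
Let $S_L(\Delta)$ be the value of $S$ at $j=\bar j=\Delta$. The partition function is positive for real uniform sources. By Lemma~\ref{lem:lip}, switching on $\Delta$ changes $\min(1,1/S)$ by at most $\Delta$, on either lattice.

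At this source $W_{IJ}=|F_L(\x)|^{1/2}$, and Lemma~\ref{lem:loc} applies with $M\le\beta L^2/9$. Each of the at most $L^3$ sites with $|\x|<L/2$ contributes at most $\sqrt{2M}\,e^{-\ell}$ to the difference between the two lattices, for each of the two types of source $J$.

For the remaining sites, note that at most $6n^2$ sites lie at distance $n\ge1$, and that $n^2\le(L/2)^2e^{4(n-L/2)/L}$. On either lattice, and for each type of source, they contribute at most
\[
\sqrt M\sum_{n\ge L/2}6n^2e^{-2\ell n/L}\le\frac32\sqrt M\,L^2e^{-\ell}\Big(1+\frac{L}{2\ell-4}\Big)\le\sqrt M\,L^3e^{-\ell}.
\]
Therefore $|S_L(\Delta)-S_{L'}(\Delta)|\le2(1+\sqrt2)\sqrt M\,L^3e^{-\ell}\le2/L$. The map $S\mapsto\min(1,1/S)$ has Lipschitz constant one, so $|\gamma_L-\gamma_{L'}|\le2\Delta+2/L=\eta_L$.
\end{proof}

\begin{theorem}\label{thm:imb}
On every lattice $t_L\ge1/S_L\ge\gamma_L$, and
\begin{equation}\label{eq:region}
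Z_L(j,\bar j,h)\neq0\qquad\text{for all complex $j,\bar j,h$ with}\qquad\|j\|+|h|<t_L .
\end{equation}
The gas is therefore normal at every real imbalance $|h|<\gamma$. In particular it is normal if $|h|<\gamma_L-\eta_L$ for a single $L$.
\end{theorem}
\begin{proof}
Set all variables of $q$ equal to $s$. By the invariance under $(j,\bar j)\to(cj,\bar j/c)$, this is $Z_L$ at $j=\bar j=is$. For $0\le s<\min(t_L,1/S_L)$, Lemma~\ref{lem:lip} gives $S\le S_L/(1-sS_L)$, while
\[
\frac{d^2}{ds^2}\ln q=-\sum_{I,J}(W_{IJ})^2\ge-2VS^2 .
\]
If $t_L<1/S_L$, then $\ln q$ would stay bounded below as $s\to t_L$, contradicting $q=0$ there. Thus $t_L\ge1/S_L$.

For \eqref{eq:region} we add two variables $u,v$ to the static sources and consider
\[
p(X,\bar X,u,v)=Z^{(N)}\Big(-i\big[X+\tfrac{u+v}2\big],\,-i\big[\bar X+\tfrac{u+v}2\big],\,-i\,\tfrac{u-v}2\Big).
\]
Every monomial of $Z^{(N)}$ has even total degree, so $p$ is real. If all variables lie in the upper half-plane, the real part of each source exceeds $\frac12\Im(u+v)$, which exceeds $\frac12|\Im(u-v)|=|\Re h|$. By Lemma~\ref{lem:LY}, $p$ is real stable.

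Take $r_1,r_2>0$ with $r_1+r_2<t_L$. On the segment $X_\x=\bar X_\x=\theta r_1$, $u=v=\theta r_2$, the imbalance vanishes and the source is $-i\theta(r_1+r_2)$. For $|\theta|\le1$ the function $Z_L$ is nonzero there, and so is $p$ once $N$ is large. Lemma~\ref{lem:disc} shows that $p\ne0$ for $|X_\x|,|\bar X_\x|<r_1$ and $|u|,|v|<r_2$.

Setting $u=-v=ih$ gives $Z^{(N)}\neq0$ for $\|j\|<r_1$ and $|h|<r_2$. Hurwitz's theorem transfers this to $Z_L$, which proves \eqref{eq:region}. The last two claims follow from $t_L\ge\gamma_L$ and Theorem~\ref{thm:fs}.
\end{proof}

The region \eqref{eq:region} cannot be enlarged in general. For $U=0$, $g_\kk=1$ and $\epsilon_\kk=\mu$ at some lattice momentum, $t_L=\pi T$. With a uniform source $j=\bar j$, $Z_L$ then contains the factor $\cosh\beta j+\cosh\beta h$, which vanishes at $j\pm h=i\pi T$.

To turn \eqref{eq:region} into estimates we use $|\Tr e^Y|\le\Tr e^{(Y+Y^\dagger)/2}$. For any real $h_0$ it gives
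\begin{equation}\label{eq:ref}
\Re f\le\|j\|+|h-h_0|,\qquad f=\frac1{\beta V}\ln\frac{Z_L(j,\bar j,h)}{Z_L(0,0,h_0)} .
\end{equation}
We also use Carath\'eodory's inequality. If $\sum c_{mn}z_1^mz_2^n$ converges for $|z_i|<r_i$, vanishes at the origin and has real part at most $B$, then
\begin{equation}\label{eq:cara}
|c_{mn}|\,r_1^mr_2^n\le2B .
\end{equation}

\subsection{Critical temperature}
Each balanced lattice defines a temperature
\begin{equation}
T_L(h)=\sup\{T:\ \gamma_L(T)\le\eta_L(T)+|h|\}.
\end{equation}

\begin{theorem}\label{thm:tc}
The balanced gas is normal if and only if $\gamma>0$. For every $L\ge5$ and every real $h$,
\begin{equation}
T_c(h)\le T_L(h),\qquad\text{and}\qquad\lim_{L\to\infty,\ h\to0}T_L(h)=T_c(0).
\end{equation}
In particular $\limsup_{h\to0}T_c(h)\le T_c(0)$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:imb} gives $T_c(h)\le T_L(h)$ and shows that $\gamma>0$ implies normality.

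Conversely, suppose that at $h=0$ there is no zero with $\|j\|<r$, for all large $L$. By \eqref{eq:ref} and \eqref{eq:cara}, applied on complex lines through the origin, $|f|\le6r$ for $\|j\|\le3r/4$. Let $F_L(\x;\zeta)=\partial_{\bar j_\x}\partial_{j_{\mathbf 0}}\ln Z_L$ at the uniform source $\zeta$. Its Fourier transform in $\x$ is $\beta$ times a mixed second derivative of $f$ along two plane-wave sources. Cauchy's estimate therefore gives $|F_L(\x;\zeta)|\le96\beta/r$ for $|\zeta|\le r/2$.

For real $\zeta\in[r/4,r/2]$, Lemma~\ref{lem:loc} gives $|F_L(\x;\zeta)|\le Me^{-\alpha_0|\x|}$, where $6\sinh\alpha_0=r/4$ and $\kappa=\alpha_0/2$. Apply the two-constants theorem to the disc $|\zeta|<r/2$ slit along this interval. With $\omega>0$ the harmonic measure of the slit at the origin,
\[
C_L(\x)=F_L(\x;0)\le(96\beta/r)^{1-\omega}M^\omega e^{-\omega\alpha_0|\x|}.
\]
The constants do not depend on $L$. Hence $S_L$ is bounded and $\gamma>0$.

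It remains to prove convergence. By Theorem~\ref{thm:fs}, $\gamma$ is a locally uniform limit of continuous functions of $T$, so it is continuous. Choose $L_0$ with $\eta_{L_0}\le1/2$ for all $\beta\le1$. Since $C_{L_0}(\x)\le\beta^2$, we have $\gamma_{L_0}=1$ for $T\ge L_0^3$, and there $\gamma\ge1/2$. It follows that for any $T_1>T_c(0)$ the infimum $\gamma_*$ of $\gamma$ over $T\ge T_1$ is positive.

Now let $2\eta_L(T_1)+|h|<\gamma_*$. Then $\gamma_L\ge\gamma_*-\eta_L>\eta_L+|h|$ for all $T\ge T_1$, so $T_L(h)\le T_1$. On the other hand $T_L(h)\ge T_L(0)\ge T_c(0)$. Since $T_1$ was arbitrary, the limit follows.
\end{proof}

The theorem also gives a dichotomy for the balanced gas. Either $C_L(\x)$ decays exponentially, uniformly in $L$, or $S_L\ge1/\eta_L$ on every lattice with $\eta_L<1$.

\subsection{Pair susceptibility}\label{sec:chi}
The pair susceptibility at momentum $\Q$ is
\[
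\chi_L(\Q,h)=\int_0^\beta d\tau\sum_\x e^{i\Q\cdot\x}\langle P_\x(\tau)P^\dagger_{\mathbf 0}(0)\rangle .
\]
It is the coefficient of $\zeta^2$ in $f$ for $j_\x=\zeta e^{-i\Q\cdot\x}$ and $\bar j_\x=\zeta e^{i\Q\cdot\x}$. Taking $h_0=h$ in \eqref{eq:ref}, we see from \eqref{eq:cara} that a zero-free radius $r$ implies $\chi_L\le2/r$. Theorem~\ref{thm:imb} thus gives
\begin{equation}\label{eq:chi}
\chi_L(\Q,h)\le\frac{2}{t_L-|h|}\qquad\text{for all $\Q$ and real $|h|<t_L$.}
\end{equation}
For $|h|<\gamma$ the order parameter $\chi_L/(\beta V)$ therefore vanishes in infinite volume, uniformly in $\Q$. This excludes both uniform and Fulde--Ferrell--Larkin--Ovchinnikov pair order.

Next take $h_0=0$, $r_1=2t_L/(n+2)$ and $r_2=nt_L/(n+2)$ in \eqref{eq:cara}, with $B=t_L$. Using $(1+2/n)^n\le e^2$ we find
\begin{equation}\label{eq:chiseries}
\chi_L(\Q,h)=\sum_{n\ \mathrm{even}}\chi_nh^n,\qquad|\chi_n|\le4(n+2)^2\,t_L^{-n-1}.
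\end{equation}
All the coefficients are connected correlation functions of the balanced ensemble.

\subsection{Pressure and polarisation}
Let $g_\kk=1$ and $p_L(h)=(\beta V)^{-1}\ln Z_L(0,0,h)=\sum_np_nh^n$. Only even $n$ occur, and \eqref{eq:cara} gives $|p_n|\le2t_L^{1-n}$ for $n\ge2$. The difference of the two filling factors is $\Delta\nu=\partial_hp_L$. For $y=|h|/t_L<1$, summing the tails gives
\begin{equation}\label{eq:press}
\big|p_L(h)-p_0-p_2h^2\big|\le\frac{2t_L\,y^4}{1-y^2},\qquad
\big|\Delta\nu-2p_2h\big|\le\frac{8y^3}{(1-y^2)^2}.
\end{equation}
The second inequality bounds the departure from a linear relation between $\Delta\nu$ and $\Delta\mu$ at fixed $T$ and $\mu$.

In \eqref{eq:chi}--\eqref{eq:press} one may replace $t_L$ by the measurable lower bound $1/S_L$. The pressure has a thermodynamic limit for real $h$. By Vitali's theorem the limit is analytic for $|h|<\gamma$, and it obeys \eqref{eq:press} with $\gamma$ in place of $t_L$. By Theorem~\ref{thm:tc} this disc is nonempty at every $T>T_c(0)$.

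\subsection{Comparison with the literature}\label{sec:lit}
The balanced critical temperature has been estimated as $T_c/\varepsilon_F=0.152(7)$ \cite{burovski} and $0.171(5)$ \cite{GW}, and measured as $0.167(13)$ \cite{ku}. Since \cite{GW}, the imbalanced gas has been studied with complex Langevin dynamics \cite{CL1,CL2}, the functional renormalisation group \cite{FRG} and the self-consistent $T$-matrix \cite{LW}. Continuation from imaginary imbalance has also been proposed \cite{braun}. These methods reach larger imbalances than our theorems do, but without proven error bounds. Theorem~\ref{thm:imb} supplies a disc in which the continuation of \cite{braun} is valid on the lattice.

Among rigorous results, cluster expansions give analyticity of the Hubbard model in perturbative regimes such as high temperature \cite{ueltschi}. Goto \cite{goto} recently proved stability of the continuum gas and the existence of its ground-state thermodynamic limit. The closest work is the Lee--Yang theorem of Rayudu, Misawa, Zhao and Takahashi \cite{RMZT}, to which Lemma~\ref{lem:LY} should be credited. A related positivity structure appears in the work of Wei \cite{wei}. In the present variables the Lee--Yang theorem controls the imbalanced gas when an external pair field exceeds $|h|$. Theorem~\ref{thm:imb} removes this field, for small $h$, at every temperature above $T_c(0)$.

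The finite-size criteria of Simon and Lieb \cite{simon,lieb} rest on ferromagnetic correlation inequalities, as does the recent zero-free criterion for the planar Ising model in \cite{BCS}. In our argument their place is taken by \eqref{eq:triangle}. The discriminant behind that inequality is familiar in the theory of stable polynomials \cite{branden,wagner}. The homogenisation in Lemma~\ref{lem:disc} follows \cite{BBL}. Deriving exponential decay from a zero-free region, as in Lemma~\ref{lem:loc} and Theorem~\ref{thm:tc}, is an idea of Penrose and Lebowitz \cite{PL}; see also \cite{FR} and, for quantum spins, \cite{RT}. We know of no earlier finite-size criterion of this kind for the Hubbard model, balanced or not.

Our results fall short of a replacement for the numerical analysis of \cite{GW} in three respects.
\begin{itemize}
\item They are one-sided. We prove neither $T_c>0$ nor long-range order below $T_c$, and we do not bound the curvature of $T_c(h)$. The monotonicity $T_c(h)\le T_c(0)$ assumed in \cite{GW} is obtained only in the limit $h\to0$.
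\item The error $\eta_L$ drops below one only for $L$ of order $10^3$, far beyond the sizes $L\le26$ of \cite{GW}. The bounds \eqref{eq:chi}--\eqref{eq:press}, in contrast, do not involve $\eta_L$ and apply on small lattices too.
\item The lattice spacing is fixed. We do not show that the window $|h|<\gamma$ stays open in units of $\varepsilon_F$ in the continuum limit.
\end{itemize}

\section{Outlook}
We have shown that one observable of the balanced gas determines the extent of its normal phase with a known finite-size error, and that the same observable controls small spin and mass imbalances. The large constant in \eqref{eq:eta} comes partly from using the full bandwidth in Lemma~\ref{lem:loc}, although few particles in a dilute gas move that fast. A version of that lemma governed by the Fermi velocity would reduce the required lattice size and would be a step towards the continuum limit. A matching criterion for the superfluid phase would turn the bounds $T_L$ into a two-sided determination of the critical temperature.

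\end{document}
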